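\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\title{Ranking with Linear Prices for Online Bipartite Matching with Random Arrivals: a Computer-Free Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the Ranking algorithm for vertex-weighted online bipartite matching with random arrivals. Peng and Tang (EC 2025) showed that the best competitive ratio provable by its randomized primal-dual analysis lies between $0.6862$ and $0.7027$. Both numbers come from a solver, and the first requires a linear program over more than a million grid paths. Their later ratio of $0.698$ is also computer-assisted.

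In this work, we give a short proof by hand that the ratio lies between $0.69$ and $0.7016$. For the lower bound, we let the price of an offline vertex be linear in its rank and in time. The analysis then comes down to completing two squares and maximizing one cubic. For the upper bound, we average over ranks and arrival times on a path with six vertices, and the price function cancels.
\end{abstract}

\section{Introduction}

Online bipartite matching goes back to Karp, Vazirani, and Vazirani~\cite{KVV90}. One side of a bipartite graph is given offline. The vertices of the other side appear one at a time together with their edges, and each must be matched on the spot or never. Their Ranking algorithm orders the offline vertices at random and gives each arriving vertex its earliest free neighbor. Its competitive ratio is $1-1/e$, which is optimal under adversarial arrivals. Aggarwal et al.~\cite{AGKM11} obtained the same ratio when the offline vertices carry weights, and Devanur, Jain, and Kleinberg~\cite{DJK13} derived both results from one short primal-dual argument.

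Random arrivals allow better ratios, but the proofs have been much heavier. For unweighted graphs, Karande, Mehta, and Tripathi~\cite{KMT11} proved $0.653$, and Mahdian and Yan~\cite{MY11} reached $0.696$ by solving factor-revealing linear programs. For vertex-weighted graphs, Huang et al.~\cite{HTWZ19} let prices fall over time. They bounded the gain of an edge by a functional of two threshold curves, and obtained $0.6534$ from a relaxation of this functional. Jin and Williamson~\cite{JW21} raised the ratio to $0.6629$ by computer, and showed that the relaxation cannot give more than $0.6688$.

Peng and Tang~\cite{PT25} were the first to handle the functional itself. They proved that its max-min value is between $0.6862$ and $0.7027$. Their lower bound solves a linear program with constraints for each of $1{,}352{,}078$ grid paths, and their upper bound solves another whose constraints are found by local search. In a recent paper~\cite{PT26}, they improved the competitive ratio to $0.698$, using a score function with $240$ steps and a maximum-flow computation. To our knowledge, $0.6534$ has remained the best vertex-weighted ratio with a computer-free proof.

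In this work, we prove both bounds of~\cite{PT25}, with slightly better constants, without discretization or computer assistance.

\begin{theorem}
\label{thm:ratio}
Suppose that an offline vertex of weight $w$ and rank $y$ is priced at $w\cdot\left(\frac12+\frac{7}{16}(y-x)\right)$ at time $x$. Then Ranking is $0.69$-competitive for vertex-weighted online bipartite matching with random arrivals.
\end{theorem}

\begin{theorem}[Informal, see Theorem~\ref{thm:opt}]
\label{thm:barrier}
For every price function, the primal-dual analysis that treats one edge at a time, with all other ranks and arrival times fixed, proves a ratio of at most $\frac76-\frac{5}{6\ln 6}<0.7016$. This holds even for unweighted graphs.
\end{theorem}

Our ratio is below the $0.698$ of~\cite{PT26}; the contribution is the simplicity of the proof.

\paragraph{Our Approach.}
The material of Section~\ref{sec:prelim} is due to~\cite{DJK13,HTWZ19,PT25}, and we prove it in full to keep the paper self-contained. Two further ingredients come from Huang et al.~\cite{HTWZ19}. They used prices of the additive form $\frac12(1+h(y)-h(x))$, and they summarized the two curves by the lengths $a$ and $b$ of the ranges on which the curves are nontrivial. Their relaxation requires $h'\le h$, which our linear $h$ violates.

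The new step is to compare an arbitrary pair of curves with the pair that cuts two rectangles out of the unit square and has the same $a$ and $b$. With linear prices, what an adversary gains by moving a curve away from its rectangle is bounded, point by point, by a concave quadratic in the displacement. Completing the square removes the curves and leaves a piecewise cubic in $a$ and $b$. The same rectangles, with their corner drawn from a hyperbola, give the upper bound.

\subsection{Further Related Works}
Short proofs of the adversarial ratio $1-1/e$ were also given by Birnbaum and Mathieu~\cite{BM08} and by Eden et al.~\cite{EFFS21}, whose language of buyers and prices we use. Derakhshan et al.~\cite{DRSY26} gave a simple proof that Ranking beats $1/2$ on general graphs. Gain sharing that depends on the ranks of both endpoints also underlies recent algorithms for edge-weighted oblivious matching~\cite{HSWZ25,PT26}. On the negative side, Ranking is at most $0.724$-competitive under random arrivals~\cite{CCWZ18}, and the method of Mahdian and Yan~\cite{MY11} cannot prove more than $0.7014$.

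\section{Preliminaries}
\label{sec:prelim}

The input is a bipartite graph $G=(L,R,E)$ with offline side $L$, online side $R$, and weights $w_v\ge0$ for $v\in L$. Every $u\in R$ has an arrival time $x_u$, and every $v\in L$ has a rank $y_v$. All of these are independent and uniform in $[0,1)$.\footnote{This is the model of~\cite{HTWZ19,PT25}. An algorithm that sees only a random order can generate the times by sorting $|R|$ uniform samples. Equal times have probability zero. When we analyze an edge $(u,v)$, we resolve them by a fixed order in which $u$ comes first.} We write $z_+=\max\{z,0\}$, and $|S|$ for the measure of a set $S\subseteq[0,1)$.

\paragraph{(Vertex-Weighted) Ranking.}
Let $\mathcal F$ be the set of \emph{price functions} $f:[0,1]^2\to[0,1]$ that are non-increasing in the time $x$, are non-decreasing in the rank $y$, and satisfy $f(x,1)=1$ for all $x$ and $f(1,y)=0$ for $y<1$. The boundary values are only a convention for the analysis. Given $f\in\mathcal F$, an arriving vertex $u$ takes the unmatched neighbor $v$, if there is one, that maximizes its \emph{utility} $w_v(1-f(x_u,y_v))$. Ties go to the smaller rank, and then to a fixed order on $L$. Thus $u$ has a strict preference list that does not depend on which vertices are available. On unweighted graphs, $u$ always takes the smallest available rank.

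\paragraph{Primal-dual Analysis.}
When $(u,v)$ is matched, set $t_v=w_vf(x_u,y_v)$ and $t_u=w_v-t_v$. Unmatched vertices get $0$. These values are non-negative and add up to the weight of the algorithm's matching. If
\begin{equation}
\label{eq:dual}
\E[t_u+t_v]\ge\Gamma\cdot w_v\qquad\text{for every }(u,v)\in E,
\end{equation}
then summing over the edges of an optimal matching shows that Ranking is $\Gamma$-competitive.

We need two standard facts about the algorithm.

\begin{lemma}[\cite{DJK13,HTWZ19}]
\label{lem:monotone}
Fix all ranks and arrival times. At every moment, the set of unmatched offline vertices can only shrink if we delete an offline vertex from $G$, and can only grow if we delete an online vertex.
\end{lemma}

\begin{proof}
Suppose that two runs have unmatched sets $U\subseteq U'$ when the same vertex arrives. If its choice from $U'$ lies in $U$, then this is also its choice from $U$. Hence the inclusion persists. Apply this to the runs on $G-v$ and $G$ for $v\in L$, and to the runs on $G$ and $G-u$ for $u\in R$. In the second case, the arrival of $u$ only shrinks the smaller set.
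\end{proof}

\begin{lemma}[\cite{HTWZ19}]
\label{lem:curves}
Fix an edge $(u,v)$ and the ranks and arrival times of all other vertices. There are measurable functions $\beta\le\alpha$ from $[0,1)$ to $[0,1]$, with $\beta$ non-decreasing, such that for $x_u=x$ and $y_v=y$:
\begin{itemize}
\item if $y<\beta(x)$, an earlier vertex takes $v$ before $u$ arrives;
\item if $\beta(x)<y<\alpha(x)$, then $u$ takes $v$;
\item if $y>\alpha(x)$, neither $u$ nor an earlier vertex takes $v$.
\end{itemize}
\end{lemma}

\begin{proof}
Call a neighbor of $v$ \emph{tempted} if, in the run on $G-v$, it is unmatched or it prefers $v$ to its partner. The runs on $G$ and $G-v$ agree until $v$ is taken, so $v$ goes to the first tempted vertex. The run on $G-v$ does not depend on $y$, and lowering $y$ can only move $v$ up in each preference list. So for fixed $x$, the ranks $y$ at which some vertex before $u$ is tempted form an initial interval of $[0,1)$. The same holds for the ranks at which $u$ or an earlier vertex is tempted. Let $\beta(x)$ and $\alpha(x)$ be the lengths of these two intervals; they are measurable by Fubini's theorem. Delaying $u$ does not affect the vertices that were already ahead of it, so $\beta$ is non-decreasing.
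\end{proof}

\subsection{Formulating the Optimization Problem}

Call $(\alpha,\beta)$ a \emph{pair of curves} if $\beta\le\alpha$ are measurable functions from $[0,1)$ to $[0,1]$ and $\beta$ is non-decreasing. Let $\gamma(y)=\sup\{x:\beta(x)\le y\}$, with $\sup\emptyset=0$, be the inverse of $\beta$. On the square $[0,1)^2$, define
\[
A=\{(x,y):y>\alpha(x)\},\qquad B=\{(x,y):x>\gamma(y)\},
\]
\[
p(x)=1-f(x,\alpha(x)),\qquad q(y)=f(\gamma(y),y).
\]
Every point of $B$ has $y<\beta(x)$, so $A$ and $B$ are disjoint. Almost every other point has $\beta(x)<y<\alpha(x)$. Set
\begin{equation}
\label{eq:gamma}
\Gamma(f,\alpha,\beta)=1-\iint_{A\cup B}\bigl(1-p(x)-q(y)\bigr)\dd x\dd y .
\end{equation}
This is the functional of~\cite[Lemma~2.2]{PT25}, where $\gamma$ is written $\beta^{-1}$ and the integral is expanded by rows and columns.

\begin{lemma}[\cite{HTWZ19,PT25}]
\label{lem:gain}
If $f\in\mathcal F$ is continuous on $[0,1)^2$, then in the setting of Lemma~\ref{lem:curves} we have $\E_{x_u,y_v}[t_u+t_v]\ge\Gamma(f,\alpha,\beta)\cdot w_v$.
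\end{lemma}

\begin{proof}
Almost everywhere outside $A\cup B$, the edge $(u,v)$ is matched and $t_u+t_v=w_v$. It therefore suffices to show that $t_u\ge p(x)w_v$ and $t_v\ge q(y)w_v$ for all $x$ and $y$.

If $\alpha(x)=1$, then $p(x)=0$. Otherwise, at every rank $y'\in(\alpha(x),1)$, vertex $u$ passes over $v$ and takes its partner in $G-v$. Letting $y'\downarrow\alpha(x)$ shows that the utility of $u$ in $G-v$ is at least $p(x)w_v$. By Lemma~\ref{lem:monotone}, its utility in $G$ is no smaller, whatever $y$ is.

If $\gamma(y)=1$, then $q(y)=0$. Otherwise, every $x'\in(\gamma(y),1)$ has $y<\beta(x')$, so $v$ is taken before time $x'$ in $G-u$. Hence $v$ is taken by time $\gamma(y)$ in $G-u$. By Lemma~\ref{lem:monotone}, the same is true in $G$, whatever $x$ is. Since prices do not increase over time, $t_v\ge q(y)w_v$.
\end{proof}

Let $\mathcal S_f$ be the set of pairs of curves that arise in Lemma~\ref{lem:curves} from some instance. The power of the primal-dual analysis is measured in~\cite{PT25} by
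\begin{equation}
\label{eq:opt}
\sup_{f\in\mathcal F}\ \inf_{(\alpha,\beta)\in\mathcal S_f}\ \Gamma(f,\alpha,\beta).
\end{equation}
The following theorem implies their main result~\cite[Theorem~2.1]{PT25}, which places this value in $[0.6862,\,0.7027]$.

\begin{theorem}
\label{thm:opt}
The value of~\eqref{eq:opt} is at least $0.69$ and at most $\frac76-\frac{5}{6\ln6}<0.7016$.
\end{theorem}

\section{Reduction to Two Parameters}
\label{sec:reduction}

For both bounds, we replace the two curves by two numbers $a,b\in[0,1]$. The model case is the \emph{rectangular pair}, in which $\alpha=b$ up to time $a$ and $\alpha=1$ afterwards, while $\beta=0$ up to time $a$ and $\beta=b$ afterwards. For this pair, $A=[0,a]\times(b,1)$ and $B=(a,1)\times[0,b)$.

\subsection{Lower Bound}

Let $\lambda=\frac7{16}$ and
\begin{equation}
\label{eq:price}
f(x,y)=\tfrac12+\lambda(y-x)\qquad\text{for }x,y\in[0,1).
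\end{equation}
With the prescribed boundary values, $f$ belongs to $\mathcal F$.

\begin{lemma}
\label{lem:lower}
For this $f$ and every pair of curves, there are $a,b\in[0,1]$ such that $1-\Gamma(f,\alpha,\beta)\le\Phi(a,b)+\Phi(b,a)$, where
\[
\Phi(a,b)=a(1-b)\Bigl(\tfrac12+\lambda\bigl(b-\tfrac a2\bigr)\Bigr)+\tfrac{\lambda}{6}(a+b-1)_+^3+\tfrac{\lambda}{12}\bigl(a-b-\tfrac17\bigr)_+^3 .
\]
\end{lemma}

\begin{proof}
Let $S=\{x:\alpha(x)<1\}$ and $T=\{y:\gamma(y)<1\}$, and put $a=|S|$ and $b=|T|$. Then
\[
p(x)=\bigl(\tfrac12+\lambda(x-\alpha(x))\bigr)\one_S(x),\qquad
q(y)=\bigl(\tfrac12+\lambda(y-\gamma(y))\bigr)\one_T(y).
\]
We use no monotonicity from here on, so the argument is symmetric under exchanging $(x,\alpha,A,S,a,p)$ with $(y,\gamma,B,T,b,q)$.

\emph{Separating the curves.}
Replacing $\alpha$ by $b$ on $S$, and $\gamma$ by $a$ on $T$, turns $p$ and $q$ into
\[
p_0(x)=\bigl(\tfrac12+\lambda(x-b)\bigr)\one_S(x),\qquad
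q_0(y)=\bigl(\tfrac12+\lambda(y-a)\bigr)\one_T(y).
\]
We have $p\ge p_0-\lambda(\alpha-b)_+\one_S$. Every column of $B$ lies in $T$, and so has measure at most $b$. Hence
\[
\iint_Bp\ \ge\ \iint_Bp_0-\lambda b\int_S(\alpha(x)-b)_+\dd x .
\]
Insert this inequality and its mirror image for $\iint_Aq$ into~\eqref{eq:gamma}. We get $1-\Gamma\le\Lambda+\Lambda'$, where
\[
\Lambda=\iint_A(1-p-q_0)+\lambda b\int_S(\alpha(x)-b)_+\dd x
\]
and $\Lambda'$ is the mirror image of $\Lambda$. By symmetry, it suffices to prove $\Lambda\le\Phi(a,b)$.

\emph{Bounding one column.}
Write $\Lambda=\int_SC(x)\dd x$, where, abbreviating $\alpha=\alpha(x)$,
\[
C(x)=(1-\alpha)\bigl(\tfrac12+\lambda(\alpha-x)\bigr)-\int_\alpha^1q_0(y)\dd y+\lambda b(\alpha-b)_+ .
\]
Let $d=\alpha-b$ and $C_0(x)=(1-b)\bigl(\frac12+\lambda(b-x)\bigr)$. Since $\frac12=\frac87\lambda$, the first term of $C(x)$ equals
\[
C_0(x)+\lambda\bigl[d\,(x-2b-\tfrac17)-d^2\bigr].
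\]
If $d\ge0$, we drop the integral of $q_0\ge0$ and obtain
\[
C(x)-C_0(x)\le\lambda\bigl[d\,(x-b-\tfrac17)-d^2\bigr]\le\tfrac\lambda4\bigl(x-b-\tfrac17\bigr)_+^2 .
\]
If $d<0$, then $T\cap[\alpha,1)$ has measure at least $b-\alpha$. Since $\frac12+\lambda(y-a)$ is positive and increasing in $y$,
\[
\int_\alpha^1q_0(y)\dd y\ge\int_\alpha^b\bigl(\tfrac12+\lambda(y-a)\bigr)\dd y=\lambda\bigl[|d|\,(\tfrac87+b-a)-\tfrac12d^2\bigr],
\]
and therefore
\[
C(x)-C_0(x)\le\lambda\bigl[|d|\,(a+b-1-x)-\tfrac12d^2\bigr]\le\tfrac\lambda2(a+b-1-x)_+^2 .
\]
In both cases,
\[
C(x)\le\overline C(x):=C_0(x)+\tfrac\lambda2(a+b-1-x)_+^2+\tfrac\lambda4\bigl(x-b-\tfrac17\bigr)_+^2 .
\]

\emph{Adding up the columns.}
The function $\overline C$ is non-increasing on $[0,1]$: its first term has slope $-\lambda(1-b)$, its second term is non-increasing, and its third term has slope at most $\frac\lambda2(1-b)$. Since $|S|=a$, we conclude that $\Lambda\le\int_0^a\overline C(x)\dd x=\Phi(a,b)$.
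\end{proof}

\subsection{Upper Bound}

\begin{lemma}
\label{lem:upper}
For every $f\in\mathcal F$ and all $a,b\in[0,1)$, the rectangular pair arises from an unweighted path with six vertices. On this instance, $\E_{x_u,y_v}[t_u+t_v]=\Gamma(f,\alpha,\beta)=1-\ell(a,b)$, where
\[
\ell(a,b)=(1-b)\int_0^af(x,b)\dd x+(1-a)\int_0^b\bigl(1-f(a,y)\bigr)\dd y .
\]
\end{lemma}

\begin{proof}
Take the path $v''-u'-v-u-v'-u''$. The online vertices $u'$ and $u''$ arrive at time $a$, and the offline vertices $v'$ and $v''$ have rank $b$. For $x_u=x$ and $y_v=y$, the outcome is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}
\hline
Case & Matched edges & $t_u+t_v$\\ \hline
$x<a,\ y<b$ & $(u,v),\ (u',v''),\ (u'',v')$ & $1$\\ \hline
$x<a,\ y>b$ & $(u,v'),\ (u',v'')$ & $1-f(x,b)$\\ \hline
$x>a,\ y<b$ & $(u',v),\ (u'',v')$ & $f(a,y)$\\ \hline
$x>a,\ y>b$ & $(u',v''),\ (u'',v'),\ (u,v)$ & $1$\\ \hline
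\end{tabular}
\end{center}
So the curves of $(u,v)$ form the rectangular pair. The second row is the region $A$, where $p=1-f(x,b)$ and $q=0$. The third row is the region $B$, where $p=0$ and $q=f(a,y)$. Integrating gives both equalities.
\end{proof}

\section{Evaluating the Bounds}
\label{sec:evaluation}

\subsection{Lower Bound}

\begin{lemma}
\label{lem:cubic}
For all $a,b\in[0,1]$, we have $\Phi(a,b)+\Phi(b,a)<0.31$.
\end{lemma}

\begin{proof}
Let $\tau=a+b-1\in[-1,1]$ and $\delta=|a-b|$. Then $\delta\le1$ and $\delta\le(1-a)+(1-b)=1-\tau$. Expanding gives
\begin{align*}
a(1-b)+b(1-a)&=\tfrac12\bigl(1-\tau^2+\delta^2\bigr),\\
a(1-b)\bigl(b-\tfrac a2\bigr)+b(1-a)\bigl(a-\tfrac b2\bigr)&=\tfrac18\bigl((1+\tau)(1-\tau^2)-(5-\tau)\delta^2\bigr).
\end{align*}
With $\lambda=\frac7{16}$, the quantity $Q=128\bigl(\Phi(a,b)+\Phi(b,a)\bigr)$ is therefore
\[
Q=(1-\tau^2)(39+7\tau)+(7\tau-3)\delta^2+\tfrac{56}{3}\tau_+^3+\tfrac{14}{3}\bigl(\delta-\tfrac17\bigr)_+^3 .
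\]
Since $\delta-\frac17\le\frac67\delta$, the last term is at most $\frac{144}{49}\delta^3\le3(1-\tau)\delta^2$. Thus
\[
Q\le(1-\tau^2)(39+7\tau)+4\tau\delta^2+\tfrac{56}{3}\tau_+^3 .
\]
If $\tau\le0$, this is at most $39$. If $\tau>0$, put $\sigma=1-\tau$ and use $\delta\le\sigma$ to get
\[
Q\le\sigma(2-\sigma)(46-7\sigma)+4(1-\sigma)\sigma^2+\tfrac{56}{3}(1-\sigma)^3=\tfrac{56}{3}+36\sigma-\tfrac{47}{3}\sigma^3 .
\]
Over $\sigma\ge0$, this cubic is largest at $\sigma=6/\sqrt{47}$. As $\sqrt{47}>6.855$, its value there is
\[
\tfrac{56}{3}+\tfrac{144}{\sqrt{47}}<18.667+21.007<39.68=128\cdot0.31 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratio} and of the lower bound in Theorem~\ref{thm:opt}]
By Lemmas~\ref{lem:lower} and~\ref{lem:cubic}, the price function~\eqref{eq:price} has $\Gamma(f,\alpha,\beta)>0.69$ for every pair of curves. So the value of~\eqref{eq:opt} is at least $0.69$. This $f$ is continuous on $[0,1)^2$, so Lemma~\ref{lem:gain} applies. Averaging over the ranks and arrival times of the other vertices gives~\eqref{eq:dual} with $\Gamma=0.69$.
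\end{proof}

\subsection{Upper Bound}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:opt}]
Fix $f\in\mathcal F$. Draw $\xi$ uniformly from $[0,1]$, and set $a=1-6^{-\xi}$ and $b=1-6^{\xi-1}$. Then $(1-a)(1-b)=\frac16$, and each of $a$ and $b$ has density $\frac{1}{(1-z)\ln6}$ at $z\in[0,\frac56]$. Let
\[
H=\bigl\{(x,y)\in[0,1]^2:(1-x)(1-y)\ge\tfrac16\bigr\}.
\]
The row of $H$ at height $b$ is $[0,a]$, and its column at time $a$ is $[0,b]$. We average the first term of $\ell(a,b)$ over $b$ and the second over $a$. The densities cancel the factors $1-b$ and $1-a$, so
\[
\E[\ell(a,b)]=\frac1{\ln6}\iint_Hf+\frac1{\ln6}\iint_H(1-f)
=\frac1{\ln6}\int_0^{5/6}\Bigl(1-\frac1{6(1-x)}\Bigr)\dd x=\frac5{6\ln6}-\frac16 .
\]
Some $(a,b)$ attains at least this average. By Lemma~\ref{lem:upper}, its rectangular pair lies in $\mathcal S_f$ and has $\Gamma(f,\alpha,\beta)\le\frac76-\frac5{6\ln6}$. This is below $0.7016$ because $\ln6<1.7918$.
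\end{proof}

The instance in Lemma~\ref{lem:upper} is unweighted, and on it $\Gamma(f,\alpha,\beta)$ is the exact expected gain of the edge. This gives Theorem~\ref{thm:barrier}.

\section{Discussion}

Linear prices and rectangular curves determine the value of~\eqref{eq:opt} to within $0.012$. We close with three questions.

\begin{itemize}
\item Can the ratio $0.698$ of~\cite{PT26} be reached by hand? Linear prices will not do. For the price function $\frac12+\lambda(y-x)$ with $0\le\lambda\le\frac12$, the rectangular pair with $a=b=0.55$ has $\ell>0.302$ when $\lambda>0.401$. When $\lambda\le0.401$, the pair with $\beta=0$ and $\alpha(x)=(x-\frac14)_+/2$ has $1-\Gamma>0.31$.
\item Does the value of~\eqref{eq:opt} have a closed form? Our upper bound uses only rectangular pairs and does not use the monotonicity of $f$, so there may be room to lower it.
\item Peng and Tang~\cite{PT25} also obtain the ratios $0.6656$ and $0.6763$ when each online vertex arrives in one of two or three random stages. Our proof uses continuous arrival times and does not recover these additional results. Do they have equally short proofs?
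\end{itemize}

\end{document}
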